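\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\GL}{GL}
\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\bL}{\mathbb L}
\newcommand{\bM}{\mathbb M}
\newcommand{\bx}{\mathbf x}
\newcommand{\sT}{\mathsf T}
\newcommand{\sV}{\mathsf V}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
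\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{On the Conformal Limits of the Chern-Simons Matrix Model, Droplets with Several Edges, and Quasi-holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hu, Li, Ye, and Zhou proved that near its ground state, which is a disc of quantum Hall fluid, the Chern-Simons matrix model converges to one chiral $\widehat{\gl}(n)$ current algebra. We determine the limits along all sequences of Gelfand-Tsetlin eigenstates, at any energy. The correlation functions of the currents stay bounded if and only if the state has a bounded number of defects. In that case, along a subsequence, the model factorizes into explicit local modules, with an error inversely proportional to the separation of the defects. An outer edge carries an irreducible integrable module of level $k$, and all of these occur. An inner edge carries the dual of such a module. A cluster of quasi-holes carries a level zero module built from tableaux on a periodic skew diagram.

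As an application we find the low energy limit in an arbitrary radial potential with a regular Fermi level. It consists of one WZW edge for each boundary circle of the droplet. For an annulus we obtain the full non-chiral WZW spectrum.
\end{abstract}

\tableofcontents

\section{Introduction}

Following an idea of Susskind \cite{Sus}, Polychronakos described Laughlin states by a gauged quantum mechanics of $N\times N$ matrices \cite{Pol1}. Dorey, Tong, and Turner added $n$ flavours and obtained non-Abelian quantum Hall states of level $k$ \cite{DTT1}. They conjectured that the large $N$ limit is governed by the current algebra $\widehat{\fsl}(n)_k$ \cite{DTT2}.

The conjecture was proved by Hu, Li, Ye, and Zhou \cite[Theorem E]{HLYZ}. Let $N\to\infty$ with $N\equiv r$ modulo $n$. Their theorem says that the states of bounded energy above the ground state form the module $L_{k\varpi_r}(\widehat{\fsl}(n)_k)\otimes\mathrm{Fock}$. After rescaling, the matrix model operators $\sT_{0,m}$ and $\sT_{m,0}$ converge to the currents with error $O(1/N)$. They also obtain the Virasoro generator $\cL_1$ as a limit.

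This result concerns a disc of fluid, and it involves only $n$ of the $\binom{n+k-1}{k}$ integrable modules of level $k$. Chern-Simons theory predicts more. Its Hilbert space on an annulus is $\bigoplus_\Lambda L_\Lambda\otimes L_\Lambda^*$, summed over all integrable weights, and sources in the bulk bring in conformal blocks \cite{EMSS}. In the matrix model an annulus has excitation energy of order $N^2$, and a quasi-hole in the bulk has excitation energy of order $N$. So neither is visible in the limit of \cite{HLYZ}.

In this paper we remove the restriction to the ground state. We classify the limits along all sequences of Gelfand-Tsetlin eigenstates, for all $n,k\ge1$. Throughout, $\kappa=k+n$.

\subsection{Techniques and outline}

In Section \ref{sec:model} we embed the Hilbert space $\cH_N$ in the space $\cK_N$ of the model on a cylinder. The loop algebra $\gl_n[z^{\pm1}]$ acts unitarily on $\cK_N$ by operators $J(f)$, and $J(\xi z^m)=\sT_{0,m}(\xi)$ for $m\geq0$. Since $J(1)=kN$ is constant, we only use $f$ in
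\[
\mathfrak L=\fsl_n[z^{\pm1}]\oplus\bigoplus_{m\ne0}\bC z^m .
\]

In Section \ref{sec:basis} we construct a Gelfand-Tsetlin basis $\Psi_\bx$ of $\cK_N$ in a way that is cyclically symmetric in the flavours, and we compute the matrix elements of generators of $\mathfrak L$. The label $\bx$, called a pattern, is a sequence of $N$ particles subject to an exclusion rule. A maximal closely packed group of particles is called a \emph{string}. A long string is a ring of incompressible fluid, and the ends of the strings are the defects.

Section \ref{sec:I} treats sequences of patterns which \emph{split}. This means that the defects gather at finitely many sites $u_1>\dots>u_\ell$, whose separation $\Delta$ tends to infinity. Section \ref{sec:II} identifies the module at each site. Convergence is understood in the sense of Definition \ref{def:conv}.

\begin{mainthm}\label{A}
Let $\bx_N$ be patterns with $N$ particles, where $N\to\infty$.
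\begin{enumerate}
\item All correlation functions $\langle\Psi_{\bx_N},J(f_1)\cdots J(f_r)\Psi_{\bx_N}\rangle$ with $f_i\in\mathfrak L$ are bounded in $N$ if and only if the number of strings is bounded. In that case a subsequence splits.
\item If $\bx_N$ splits, then $J(f)\to\sum_jJ^{(j)}(f)$ on a tensor product $M_1\otimes\dots\otimes M_\ell$ for all $f\in\mathfrak L$, with error $O(1/\Delta)$.
\item The module $M_j$ is determined by what lies on the two sides of the site:
\begin{center}
\begin{tabular}{llll}
outside & inside & $M_j$ & \\ \hline
vacuum & fluid & $L_\Lambda(\widehat{\fsl}(n)_k)\otimes\mathrm{Fock}$ & outer edge\\
fluid & vacuum & $\big(L_\Lambda(\widehat{\fsl}(n)_k)\otimes\mathrm{Fock}\big)^*$ & inner edge\\
fluid & fluid & $S_D\otimes_{\mathfrak S_q}(\bC^{n*})^{\otimes q}$ & $q$ quasi-holes\\
vacuum & vacuum & $\cK_p$ & $p$ particles
\end{tabular}
\end{center}
Here $S_D$ is spanned by the standard tableaux on a skew diagram $D$ of period $(n,-k)$ with $q$ boxes per period. Every integrable weight $\Lambda$ of level $k$ occurs.
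\end{enumerate}
\end{mainthm}

We then return to the original inner product on $\cH_N$. The site $u_j$ becomes a circle of radius $R_j=\sqrt{1+u_j/N}$ in the plane.

\begin{mainthm}[Theorem \ref{thm:plane}]\label{B}
Suppose that $\Psi_{\bx_N}\in\cH_N$, that $\bx_N$ splits, and that the radii are bounded. Then
\[
N^{-(p+q)/2}\,\sT_{p,q}(\xi)\longrightarrow\sum_jR_j^{p+q}J^{(j)}(\xi z^{q-p}).
\]
This holds for all $p,q$ if $\xi\in\fsl_n$, and for all $\xi\in\gl_n$ if exactly one of $p,q$ is zero.
\end{mainthm}

In Section \ref{sec:app} we replace the harmonic trap by a general radial potential $\sV$, and show that the limits above account for all states of low energy.

\begin{mainthm}[Theorem \ref{thm:potential}, Proposition \ref{prop:vir}]\label{C}
Suppose that the boundary circles of the droplet have squared radii $r_1>\dots>r_\ell$, with $\sV'(r_j)\ne0$. The states of bounded excitation energy are those of an explicit direct sum of tensor products of $\ell$ edge modules. On them the Hamiltonian is a constant plus $\sum_j|\sV'(r_j)|\cL_0^{(j)}+O(1/N)$. The currents and the generators $\cL_{\pm1}$ of each single edge are limits of matrix model operators, with error $O(1/N)$.
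\end{mainthm}

For linear $\sV$ this gives back the convergence proved in \cite{HLYZ}, in the normalization of \cite{DTT2}. For quadratic $\sV$ it identifies the low energy limit of the higher-spin Calogero-Sutherland Hamiltonian of \cite{HLYZ} (Example \ref{ex:CS}). We do not treat potentials without rotational symmetry, so droplets with several macroscopic non-concentric holes remain open.

Several ingredients come from earlier work. The cylinder model for $n=1$ is due to Polychronakos \cite{Pol2}. The Gelfand-Tsetlin decomposition of $\cH_N$ was found in \cite{HLYZ}, and for $k=1$ by Takemura and Uglov \cite{TU}. Eigenfunctions were written as traces of intertwiners in \cite{EK,EV}. The passage from Young's bases to Gelfand-Tsetlin bases goes back to Cherednik \cite{Ch1}. For $n=1$ the two chiral sectors of the Calogero-Sutherland model are well known in physics \cite{KY,ABW}.

The local modules are also known objects. Periodic Gelfand-Tsetlin bases of integrable modules appear in \cite{FFNR,BMRT}, and rational functions that factorize like our $\psi_a$ are a standard tool for toroidal algebras \cite{FJMM}. The spaces $S_D$ come from \cite{Ch2,SV}, and they are related to conformal blocks in \cite{AST,Suz}. What is proved here is that the matrix model converges to these modules, and that no other limits occur along the Gelfand-Tsetlin basis.

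\section{Definition of the Model}\label{sec:model}

Let $V=\bC^N$, $X\in\End V$, and $A^1,\dots,A^n\in V^*$. The Hilbert space $\cH_N$ consists of the polynomials with
\[
\Psi(g^{-1}Xg,Ag)=\det(g)^k\,\Psi(X,A),\qquad g\in\GL_N .
\]
It carries the Bargmann inner product $\langle\cdot,\cdot\rangle_{\rm pl}$, for which the adjoints of $X^j_i$ and $A^a_i$ are $Y^i_j=\partial/\partial X^j_i$ and $B_a^i=\partial/\partial A^a_i$. As in \cite{GRZ,HLYZ}, put
\[
\sT_{p,q}(E_{ab})=A^a\,\mathrm{Sym}(Y^pX^q)B_b ,
\]
where $\mathrm{Sym}$ is the average over all orderings. The adjoint of $\sT_{0,m}(\xi)$ is $\sT_{m,0}(\xi^*)$.

Let $\cK_N=\cH_N[\det X^{-1}]$. We give it the inner product $\langle\cdot,\cdot\rangle$ in which $X$ is Haar distributed on $\mathrm U(N)$ and the $A^a$ are standard complex Gaussian vectors. The operators
\[
J(E_{ab}z^m)=A^aX^mB_b,\qquad m\in\bZ,
\]
represent $\gl_n[z^{\pm1}]$ on $\cK_N$, and $J(\xi z^m)^*=J(\xi^*z^{-m})$. Taking $g=1+\epsilon X^m$ gives $J(z^m)=kp_m$, where $p_m=\Tr X^m$.

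Set $A^{a+n}=A^aX^{-1}$ for all $a\in\bZ$. For $n\ge2$ the Chevalley generators are $e_a=J(E_{a,a+1})$ for $0<a<n$, $e_0=J(E_{n1}z)$, and $f_a=e_a^*$. Thus $e_a$ is always the derivative of $A^{a+1}$ in the direction $A^a$. For $n=1$, statements about $e_a$, $f_a$, and $\fsl_n$ are to be ignored.

\begin{lemma}\label{lem:Q}
Let $Q=\frac12\Tr((XY)^2)-\frac N2\Tr(XY)$. Then $[[Q,p_m],J(\xi z^l)]=ml\,J(\xi z^{m+l})$ for all $m,l\in\bZ$ and $\xi\in\gl_n$.
\end{lemma}

\begin{proof}
The vector field $(XY)^i_j$ sends $p_m$ to $m(X^m)^i_j$. So $[Q,p_m]$ is $m\Tr(X^{m+1}Y)$ plus a function of $X$. The vector field $\Tr(X^{m+1}Y)$ sends $X^l$ to $lX^{l+m}$.
\end{proof}

\section{The Cyclic Gelfand-Tsetlin Basis}\label{sec:basis}

\subsection{Horizontal strips}

A shape is a weakly decreasing $\mu\in\bZ^N$. Its boxes are the pairs $(i,t)$ with $t\le\mu_i$, and $(i,t)$ has content $t-i$. Put $F_\mu(u)=\prod_i(u-\mu_i+i-1)$. We write $\mu\prec\lambda$ if $\lambda/\mu$ is a horizontal strip, that is, $\lambda_1\ge\mu_1\ge\lambda_2\ge\dots\ge\lambda_N\ge\mu_N$.

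Suppose $\lambda/\mu$ has $d$ boxes. Its standard tableaux are an orthonormal basis of a representation $S_{\lambda/\mu}$ of the symmetric group $\mathfrak S_d$, given by Young's orthogonal form
\begin{equation}\label{young}
s_rT=\delta^{-1}T+\sqrt{1-\delta^{-2}}\;T',\qquad\delta=c_{r+1}(T)-c_r(T).
\end{equation}
Here $c_r(T)$ is the content of the $r$-th box, and $T'$ is $T$ with $r$ and $r+1$ exchanged. There is an invariant vector only if $\mu\prec\lambda$. In that case there is a unique invariant unit vector $\eta_{\lambda/\mu}$ with positive coefficients. For a vector space $U$ and $v\in U$, put
\[
\Phi_{\mu\lambda}(v)=\frac1{\sqrt{d!}}\,\eta_{\lambda/\mu}\otimes v^{\otimes d}\in S_{\lambda/\mu}\otimes_{\mathfrak S_d}U^{\otimes d},
\]
and $\Phi_{\mu\lambda}=0$ if $\mu\not\prec\lambda$. Such elements are multiplied by concatenating tableaux and tensors. The next two lemmas are proved in Appendix \ref{app}.

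\begin{lemma}\label{lem:strip}
Let $\mu\prec\lambda$. Let $\mu'$ denote $\mu$ plus a box of content $c$, and let $\lambda'$ be $\lambda$ plus a box of content $c'$. Then
\begin{align}
\partial_{v'}\Phi_{\mu\lambda}(v)&=\sum_{\mu'\prec\lambda}\alpha(\mu,\lambda;c)\,\Phi_{\mu\mu'}(v')\Phi_{\mu'\lambda}(v),\label{split}\\
\Phi_{\mu\lambda}(v)\Phi_{\lambda\lambda'}(v)&=\beta(\mu,\lambda;c')\,\Phi_{\mu\lambda'}(v),\label{merge}\\
\Phi_{\mu\lambda}(v)\Phi_{\lambda\lambda'}(v')&=\sum_{\mu'\prec\lambda'}w(\mu,\lambda;c,c')\,\Phi_{\mu\mu'}(v')\Phi_{\mu'\lambda'}(v).\label{pass}
\end{align}
Here $\alpha=\sqrt{F_\lambda(c)/F_{\mu'}(c)}$, $\beta=\sqrt{F_\mu(c'+1)/F_\lambda(c'+1)}$, and
\begin{equation}\label{w}
w=\sgn(c'-c+\tfrac12)\sqrt{\frac{g(c)f(c'+1)}{f(c)g(c'+1)}},\qquad f(u)=\frac{F_\mu(u)}{u-c},\quad g(u)=\frac{F_\lambda(u)}{u-c'}.
\end{equation}
Moreover, if $\mu'\prec\lambda'$, then
\begin{equation}\label{abw}
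\alpha(\mu,\lambda;c)\,\beta(\mu',\lambda;c')=(c'-c)\,w(\mu,\lambda;c,c'),
\end{equation}
where the left side is read as $0$ when $\mu'\not\subset\lambda$.
\end{lemma}

Let $V_\mu$ be the irreducible $\GL_N$-module of highest weight $\mu$, with a $\mathrm U(N)$-invariant inner product.

\begin{lemma}\label{lem:iota}
There are equivariant isometries $\iota_T:V_\lambda\to V_\mu\otimes V^{\otimes d}$, indexed by the standard tableaux of all skew shapes, which are compatible with concatenation and transform under $\mathfrak S_d$ by \eqref{young}. They can be chosen invariant under suitable unitary identifications $V_{\mu+(1^N)}=V_\mu\otimes\det$.
\end{lemma}

For $A\in V^*$ we can therefore regard $\Phi_{\mu\lambda}(A)$ as the operator $(d!)^{-1/2}(1\otimes A^{\otimes d})\iota_\eta:V_\lambda\to V_\mu$. Products become compositions, and
\begin{equation}\label{equiv}
\Phi_{\mu\lambda}(A)\,g=g\,\Phi_{\mu\lambda}(Ag),\qquad g\in\GL_N .
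\end{equation}

\subsection{Patterns}

\begin{definition}
A \emph{particle} is a weakly increasing integer sequence $x=(x^a)_{a\in\bZ}$ with $x^{a+n}=x^a+k$. The set $\cP$ of particles is ordered entrywise. Define $\tau:\cP\to\cP$ by $(\tau x)^a=x^{a-1}-1$, so that $\tau^nx=x-\kappa$.

A \emph{configuration} is a family of particles $(x_i)_{i\in I}$, indexed by an interval $I\subset\bZ$, such that
\[
x_{i+1}\le\tau x_i,
\]
with equality for all but finitely many $i$. A \emph{string} is a maximal run of consecutive particles linked by equalities. A \emph{pattern} is a configuration with $I=\{1,\dots,N\}$.
\end{definition}

The \emph{rows} of a pattern are the shapes $\mu^a_i=x_i^a+i-1$. The conditions above say precisely that $\mu^a\prec\mu^{a+1}$ and $\mu^{a+n}=\mu^a+(k^N)$. Raising $x_i^a$ by one adds a box of content $x^a_i$ to row $a$. Such changes are always made periodically in $a$. Define
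\begin{equation}\label{Psi}
\Psi_\bx(X,A)=\Tr_{V_{\mu^a}}\Big(X\,\Phi_{\mu^a\mu^{a+1}}(A^{a+1})\cdots\Phi_{\mu^{a+n-1}\mu^{a+n}}(A^{a+n})\Big).
\end{equation}
By \eqref{equiv} and the cyclicity of the trace, this does not depend on $a$ and lies in $\cK_N$.

\begin{proposition}\label{prop:basis}
The $\Psi_\bx$ form an orthonormal basis of $\cK_N$. Those with $\mu^0_N\ge0$ form an orthogonal basis of $(\cH_N,\langle\cdot,\cdot\rangle_{\rm pl})$, with
\begin{equation}\label{norm}
\|\Psi_\bx\|^2_{\rm pl}=\prod_{i=1}^N\prod_{t=1}^{\mu^0_i}(N+t-i).
\end{equation}
The operator $Q$ is diagonal, and adding a box of content $c$ to row $0$ raises its eigenvalue by $c$.
\end{proposition}

\begin{proof}
By the Peter-Weyl theorem, $\cK_N=\bigoplus_\mu\Hom_{\GL_N}(V_\mu\otimes\det^k,V_\mu\otimes(\mathrm{Sym}\,V)^{\otimes n})$, and $\cH_N$ is the part with $\mu_N\ge0$. The Pieri rule shows that the $\Psi_\bx$ with $\mu^0=\mu$ form a basis of the summand $\mu$.

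The Gaussian average of $(A^{\otimes d})^*A^{\otimes d}$ is $d!$ times the symmetrizer. Hence the average of $\Phi_{\mu\lambda}(A)^*\Phi_{\mu\lambda'}(A)$ is $\delta_{\lambda\lambda'}\mathrm{Id}$. Orthonormality follows by applying Schur orthogonality in $X$, integrating out $A^1,\dots,A^n$ in this order, and using $\dim V_{\mu^n}=\dim V_{\mu^0}$.

On the matrix coefficients of $V_{\mu^0}$, the Bargmann product in $X$ is the Haar product multiplied by the right side of \eqref{norm}, see \cite{FK}. Finally, $Q$ acts on these matrix coefficients by the Casimir eigenvalue $\frac12\sum_i\mu^0_i(\mu^0_i+1-2i)$.
\end{proof}

\subsection{Operators}

Write $F_a=F_{\mu^a}=\prod_i(u-x_i^a)$. If $x_{i+1}=\tau x_i$, then $u-x_{i+1}^{b}=u+1-x_i^{b-1}$ for all $b$. So the following product telescopes along each string:
\begin{equation}\label{psi}
\psi_a(u):=\frac{F_{a+1}(u)F_{a-1}(u+1)}{F_a(u)F_a(u+1)}
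=\prod_{x\text{ first}}\frac{u-x^{a+1}}{u-x^a}\prod_{x\text{ last}}\frac{u+1-x^{a-1}}{u+1-x^a}.
\end{equation}
The products run over the first and the last particles of the strings. The right side defines $\psi_a$ for every configuration.

\begin{proposition}\label{prop:matrix}
\textup{(1)} The operator $e_a$ adds a box to row $a$ in all possible ways, and $f_a$ removes one. If the box has content $c$, the coefficient is $|\Res_{u=c}\psi_a|^{1/2}$, computed in either of the two patterns.

\textup{(2)} For $m\ge1$ the operator $p_m$ adds $m$ boxes to every row, and
\begin{equation}\label{pieri}
\langle\Psi_{\bx'},p_m\Psi_\bx\rangle=\sum_{T_0,\dots,T_n}\langle T_n,\sigma T_0\rangle\prod_{a=1}^n\prod_{r=1}^mw\big(T_{a-1}^{r-1},T_a^{r-1};c_r(T_{a-1}),c_r(T_a)\big).
\end{equation}
Here $\sigma=s_1\cdots s_{m-1}$, $T_a$ is a standard tableau of shape $\mu'^a/\mu^a$, and $T_a^r$ is the shape reached after $r$ boxes. We require $T_{a-1}^r\prec T_a^r$ for all $a,r$. In the first factor $T_n$ is translated by $-(k^N)$.
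\end{proposition}

\begin{proof}
(1) Start the trace \eqref{Psi} at row $a-1$, and apply \eqref{split} and then \eqref{merge}. The coefficient is $\beta(\mu^{a-1},\mu^a;c)\alpha(\mu^a,\mu^{a+1};c)$, whose square is $-\Res_{u=c}\psi_a$. Adding the box multiplies $\psi_a$ by $\frac{u-c+1}{u-c-1}$, which only changes the sign of the residue.

(2) Let $\boldsymbol\Phi$ be the product of intertwiners in \eqref{Psi} for $a=0$. Since $\sigma$ is an $m$-cycle, $p_m\Psi_\bx$ is the trace of $\sigma X(\boldsymbol\Phi\otimes1)$ on $V_{\mu^0}\otimes V^{\otimes m}$. Insert $1=\sum\iota_{T_n}\iota_{T_n}^*$ on the right. Identity \eqref{pass} says that $(\Phi_{\mu\lambda}\otimes1)\iota_{\lambda'/\lambda}=\sum w\,\iota_{\mu'/\mu}\Phi_{\mu'\lambda'}$. Use it to move $\iota_{T_n}$ to the left through all factors of $\boldsymbol\Phi$, where it becomes $\iota_{T_0}$. Finally $\iota_{T_n}^*\sigma\iota_{T_0}$ is the scalar $\langle T_n,\sigma T_0\rangle$, and it vanishes if the shapes differ.
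\end{proof}

\subsection{States with many strings}

\begin{proposition}\label{prop:lower}
There is $c_k>0$ such that every pattern with $s$ strings satisfies
\[
\sum_{a=0}^{n-1}\big(\|e_a\Psi_\bx\|^2+\|f_a\Psi_\bx\|^2\big)\ge c_k(s-1)\quad(n\ge2),\qquad\|p_1\Psi_\bx\|^2\ge c_ks\quad(n=1).
\]
\end{proposition}

\begin{proof}
Let $n=1$. The first particle $x_i$ of each string can be raised. By \eqref{w} the squared coefficient is $\prod_d\big(1-\frac{k(k+1)}{d(d+1)}\big)$, where $d$ runs over the differences $x_i^0-x_{i'}^0$ with $i'\ne i$. These are distinct integers with $d\ge k+1$ or $d\le-k-2$. The product over all such integers is a positive lower bound.

Let $n\ge2$, and let $P_a$ be the set of poles of $\psi_a$. The denominator $F_a(u)F_a(u+1)$ has a double zero only where $x_{i-1}^a=x_i^a+1$, and there interlacing forces both factors of the numerator to vanish. At a simple zero $x_i^a$ (or $x_i^a-1$), the numerator vanishes exactly when row $a+1$ or row $a-1$ prevents $x_i^a$ from being raised (or lowered). So the poles are simple and correspond to the possible moves, and
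\[
\|e_a\Psi_\bx\|^2+\|f_a\Psi_\bx\|^2=\sum_{t\in P_a}|\Res_t\psi_a| .
\]

Let $C_a$ be the set of contents of $\mu^a/\mu^{a-1}$. It contains no $k+1$ consecutive integers. We have
\[
\psi_a(u)=\prod_{t\in\bZ}\Big(\frac{u-t-1}{u-t}\Big)^{\epsilon_t},\qquad\epsilon_t=\mathbf 1_{t\in C_{a+1}}-\mathbf 1_{t+1\in C_a}.
\]
A maximal run of equal nonzero $\epsilon_t$ has length at most $k$, and it produces a pole at one of its ends. Hence $\sum\epsilon_t^2\le2k|P_a|$. For $t\in P_a$,
\[
\log|\Res_t\psi_a|=-\sum_{t'\ne t}\frac{\epsilon_{t'}}{t-t'}+O(1),
\]
with an absolute constant. By Hilbert's inequality the matrix $(1/(t-t'))_{t\ne t'}$ has norm $\pi$ on $\ell^2(\bZ)$. So the average of $\log|\Res_t\psi_a|$ over $P_a$ is at least $-\pi\sqrt{2k}-O(1)$. The inequality of arithmetic and geometric means gives $\sum_t|\Res_t\psi_a|\ge c_k|P_a|$.

It remains to see that $\sum_a|P_a|\ge s-1$. If $x_{i+1}\ne\tau x_i$, choose $a$ with $x_{i+1}^a<(\tau x_i)^a$, and increase $a$ until $x_{i+1}^a<x_{i+1}^{a+1}$. The first inequality persists, so $x_{i+1}^a$ can be raised.
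\end{proof}

\section{Conformal Limit, Part I: Factorization}\label{sec:I}

\subsection{Gluing maps}

\begin{definition}\label{def:split}
Let $u_1>\dots>u_\ell$ be integers depending on $N$, and suppose $u_j-u_{j+1}\ge2\Delta$ with $\Delta\to\infty$. A sequence of patterns $\bx_N$ \emph{splits} at the sites $u_j$, with separation $\Delta$, if the following hold.
\begin{enumerate}
\item If $x$ is the first or last particle of a string, then $x^0$ is at bounded distance from a site. Every site has such a particle at bounded distance.
\item There are configurations $\bx^{(j)}$, independent of $N$, such that $\bx_N$ and $\bx^{(j)}+u_j$ have the same particles in the range $|x^0-u_j|<\Delta$.
\end{enumerate}
\end{definition}

If the number of strings is bounded, then a subsequence splits. Indeed, we may assume that the differences $x^a-x^0$ are constant for each end $x$ of a string, and that the distance between any two ends is constant or tends to infinity. Then choose one site in each cluster of ends. Note also that $\Delta=O(N)$, because the two ends of the longest string lie at different sites.

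Let $M_j$ be the space with an orthonormal basis consisting of the configurations which have the same index set as $\bx^{(j)}$ and differ from it in finitely many particles. Put $M=M_1\otimes\dots\otimes M_\ell$. A basis vector $v\in M$ prescribes finitely many changes at each site. For large $N$ we can make these changes in $\bx_N$. This gives a basis vector of $\cK_N$, denoted by $\Theta_Nv$. On any finite dimensional subspace of $M$, the map $\Theta_N$ is defined and isometric for large $N$.

\begin{definition}\label{def:conv}
We write $\mathcal O_N\to\mathcal O$ with error $O(\epsilon)$ if, for every $v\in M$, there are vectors $v_N$ in a fixed finite dimensional subspace of $M$ such that
\[
\mathcal O_N\Theta_Nv=\Theta_Nv_N,\qquad\|v_N-\mathcal Ov\|=O(\epsilon).
\]
The implied constant may depend on $v$. We allow $\mathcal O$ to be a linear combination of fixed operators with bounded coefficients depending on $N$.
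\end{definition}

This notion is compatible with sums and products. The finiteness condition will always follow from one observation. If $x_{i+1}=\tau x_i$, then $x_{i+1}$ cannot be raised unless $x_i$ is raised, and $x_i$ cannot be lowered unless $x_{i+1}$ is lowered. So adding, or removing, a bounded number of boxes affects only particles near the ends of strings. For large $N$ the ways of doing this to $\Theta_Nv$ correspond bijectively to the finitely many ways of doing it to $v$. Thus it is enough to estimate single matrix elements.

\subsection{Convergence of the currents}

We define $e_a^{(j)}$, $f_a^{(j)}$, and $p_m^{(j)}$ for $m\ge1$ on $M_j$ by the formulas of Proposition \ref{prop:matrix}, and put $p^{(j)}_{-m}=(p_m^{(j)})^*$. The products in \eqref{w} may now be infinite. For the rows $a-1$ and $a$, a distant particle $x$ contributes to $w^2$ the factor
\begin{equation}\label{cross}
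\frac{(c-x^a)(c'+1-x^{a-1})}{(c-x^{a-1})(c'+1-x^a)}=1+O\big(|x^0-c|^{-2}\big),
\end{equation}
provided $c'-c$ is bounded. The integers $x_i^0$ are distinct, so the products converge.

\begin{theorem}\label{thm:factor}
The operators $e_a^{(j)},f_a^{(j)}$ define an action of $\widehat{\fsl}(n)$ on $M_j$ which commutes with the $p_m^{(j)}$. The commutator $[p_m^{(j)},p_l^{(j)}]$ is a scalar, and it vanishes unless $m+l=0$. Denote the $\widehat{\fsl}(n)$-action by $J^{(j)}$, and set $J^{(j)}(z^m)=kp_m^{(j)}$. Then for all $f\in\mathfrak L$,
\[
J(f)\to\sum_jJ^{(j)}(f)\quad\text{with error }O(1/\Delta).
\]
\end{theorem}

\begin{proof}
Fix a basis vector $v$, and let $\bx$ be the pattern of $\Theta_Nv$.

\emph{Step 1: Chevalley generators.} By \eqref{psi}, $\psi_a(u)=\prod_j\psi_a^{(j)}(u-u_j)$, where $\psi_a^{(j)}$ belongs to the $j$-th factor of $v$. Each $\psi_a^{(j)}$ is a fixed rational function equal to $1+O(1/u)$ at infinity. So a residue near $u_j$ is the local residue times $1+O(1/\Delta)$. This proves the convergence of $e_a$ and $f_a$.

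\emph{Step 2: the factors $w$.} A matrix element \eqref{pieri} has a bounded number of terms, and every added box lies near a site. Consider one factor $w$, with $c$ near $u_j$ and $c'$ near $u_{j'}$. If $j=j'$, then \eqref{cross} and Definition \ref{def:split}(2) show that $w$ is its local value times $1+O(1/\Delta)$.

Suppose $j\ne j'$. Choose a large constant $C$, so that all added boxes have contents within $C/4$ of a site. For $1\le a\le n$ and $|u-u_j|\le C/2$, put
\[
\Gamma_{a,j}(u)=\prod_{i:\ |x_i^0-u_j|>C}\frac{u-x_i^a}{u-x_i^{a-1}}>0 .
\]
These numbers need not be bounded. However, changing $u$ changes them by a bounded factor, as in \eqref{cross}. So does adding boundedly many boxes at the other sites. The quotient $\Gamma_{a+1,j}(u)/\Gamma_{a,j}(u+1)$ telescopes as in \eqref{psi} to a bounded number of factors, each bounded above and below. Hence all $\Gamma_{a,j}(u)$ are comparable to the single number $\Gamma_j=\Gamma_{1,j}(u_j)$.

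In the notation of \eqref{w},
\[
w^2=\frac1{(c-c')(c'+1-c)}\cdot\frac{F_\lambda(c)}{f(c)}\cdot\frac{F_\mu(c'+1)}{g(c'+1)} .
\]
The three factors are $O(\Delta^{-2})$, $O(\Gamma_j)$, and $O(1/\Gamma_{j'})$. Therefore
\begin{equation}\label{jump}
w=O\big(\Delta^{-1}\sqrt{\Gamma_j/\Gamma_{j'}}\,\big).
\end{equation}

\emph{Step 3: the operators $p_m$.} The \emph{word} of a tableau is the sequence of the sites of its $m$ boxes. In a term of \eqref{pieri}, the product of all ratios $\Gamma_j/\Gamma_{j'}$ telescopes in $a$. It equals $1$, since the words of $T_0$ and $T_n$ are rearrangements of each other. By \eqref{jump}, the term is $O(1/\Delta)$ unless $T_0,\dots,T_n$ all have the same word.

By \eqref{young}, $s_r$ sends a tableau to a combination of tableaux whose word has the letters $r$ and $r+1$ exchanged, up to $O(1/\Delta)$. So for equal words, $\langle T_n,\sigma T_0\rangle=O(1/\Delta)$ unless the word is fixed by the $m$-cycle $\sigma$. Such a word is constant. Thus only matrix elements with all boxes at one site survive, and these converge by Step 2. This proves $p_m\to\sum_jp_m^{(j)}$ for $m>0$. Taking adjoints gives the case $m<0$.

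\emph{Step 4: relations.} Operators on different factors commute. So any Lie polynomial $\mathcal F$ in $e_a,f_a,p_m$ converges to $\sum_j\mathcal F^{(j)}$. If $\mathcal F$ vanishes on all $\cK_N$, this sum is zero, and hence each $\mathcal F^{(j)}$ is a scalar. The scalar is zero if $\mathcal F$ changes the number of boxes in some row.

The operator $[e_a,f_a]$ is diagonal on $\cK_N$, because $\Psi_\bx$ is homogeneous in each $A^b$. So the operators $h_a^{(j)}=[e_a^{(j)},f_a^{(j)}]$ are diagonal, and they commute. Every other Chevalley-Serre relation changes the number of boxes in some row. The same is true of $[p_m,e_a]$, $[p_m,f_a]$, and $[p_m,p_l]$ for $m+l\ne0$. This proves the assertions about $M_j$. Finally, for $f\in\fsl_n[z^{\pm1}]$ the operators $J(f)$ and $J^{(j)}(f)$ are given by the same Lie polynomial in the Chevalley generators of $\widehat{\fsl}(n)$.
\end{proof}

\begin{remark}
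The order of the error cannot be improved in general. For $n=1$ and a single string, \eqref{w} gives $\|p_1\Psi_\bx\|^2=N/(\kappa N-k)$.
\end{remark}

Let $Q_j$ be a diagonal operator on $M_j$ whose eigenvalue increases by $c$ when a box of content $c$ is added to row $0$. It is unique up to a constant.

\begin{lemma}\label{lem:localQ}
On $M_j$ we have $[[Q_j,p_1],J(\xi z^l)]=l\,J(\xi z^{l+1})$ whenever $J(\xi z^l)$ is one of the $e_a$, or is $kp_l$ with $l\ge1$.
\end{lemma}

\begin{proof}
Take a matrix element of Lemma \ref{lem:Q} between two glued basis vectors which differ only at site $j$. Both $p_1$ and $J(\xi z^l)$ only add boxes, so the intermediate states also differ only at site $j$. On these states $Q=Q_j+u_j\Tr(XY)+\mathrm{const}$. The large term drops out, because $[\Tr(XY),p_1]=p_1$ commutes with $J(\xi z^l)$. Now let $N\to\infty$.
\end{proof}

\section{Conformal Limit, Part II: Local Modules}\label{sec:II}

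We now fix a site and omit the superscript $(j)$. There are four cases, according to the index set $I$ of the local configuration. If $I$ has $p<\infty$ elements, then $M_j=\cK_p$ by Proposition \ref{prop:matrix}.

\subsection{Edges}

For $x\in\cP$, let $\Lambda(x)$ be the $\fsl_n$-weight $(x^n,\dots,x^1)$. Since $x^1\le\dots\le x^n\le x^1+k$, these are exactly the integrable weights of level $k$. Put
\[
\bL_x=L_{\Lambda(x)}(\widehat{\fsl}(n)_k)\otimes\bC[p_1,p_2,\dots],\qquad p_{-m}=\frac{mn}\kappa\frac\partial{\partial p_m}\quad(m>0).
\]
For $\xi\in\fsl_n$, the operator $J(\xi z^m)$ acts as the mode $\xi_{-m}$, which raises the degree by $m$. Let $\bL_x^*$ be the restricted dual module.

We use one combinatorial fact \cite{Tin,FW}. Let $m_b\ge0$, $b\in\bZ/n$, have sum $k$. A cylindric partition of profile $(m_b)$ is an $n$-tuple of partitions $\pi^b$ with $\pi^{b+1}_t\ge\pi^b_{t+m_b}$. Their generating function by total size is the normalized principal character of the integrable $\widehat{\fsl}(n)$-module with Dynkin labels $m_b$, multiplied by $\prod_{m\ge1}(1-\mathsf q^{nm})^{-1}$. It does not depend on the orientation of $\bZ/n$. For $n=1$ it is the generating function of ordinary partitions.

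\begin{theorem}\label{thm:edge}
Suppose that $x_i=\tau^{i-1}x$ for large $|i|$. If $I=\{i\ge1\}$, then $M_j\cong\bL_x$. If $I=\{i\le0\}$, then $M_j\cong\bL_x^*$.
\end{theorem}

\begin{proof}
Let $\Omega\in M_j$ be the configuration with $x_i=\tau^{i-1}x$ for all $i\in I$. In the first case no box can be removed from $\Omega$, so $f_a\Omega=p_{-m}\Omega=0$ for $m>0$. By \eqref{psi}, $h_a\Omega=-m_a\Omega$ with $m_a=x^{a+1}-x^a$. In the second case $e_a\Omega=p_m\Omega=0$ and $h_a\Omega=m_a\Omega$.

Next we find the scalar $[p_{-m},p_m]$. The local operators do not depend on the ambient sequence of patterns, so we may use a single string of $N$ particles. It splits at two sites with $u_1-u_2=\kappa N/n+O(1)$, along a residue class of $N$, and every edge module occurs in this way. Let $\Psi$ be its vector. The operator $p_m$ adds boxes only at $u_1$, and $p_{-m}$ removes boxes only at $u_2$. Also $\|p_m\Psi\|=\|p_{-m}\Psi\|$. Lemma \ref{lem:Q} gives $[[Q,p_m],p_{-m}]=-m^2N$, and the expectation in $\Psi$ reads
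\[
m^2N=\big(m(u_1-u_2)+O(1)\big)\|p_m\Psi\|^2 .
\]
So $\|p_{\pm m}\Psi\|^2\to mn/\kappa$. Hence $[p_{-m},p_m]$ is $mn/\kappa$ at the outer edge and $-mn/\kappa$ at the inner edge.

The submodule generated by $\Omega$ is a unitary lowest or highest weight module, so it is irreducible. By the values just found, it is $\bL_x$ in the first case and $\bL_x^*$ in the second.

To see that it is all of $M_j$, grade by the total number of boxes per period. Then $e_a$ has degree $1$ and $p_m$ has degree $nm$. In the first case, put $\nu_i^b=(\tau^{1-i}x_i)^b-x^b$. The conditions on a configuration say that each $\nu^b$ is a partition and that $\nu_i^b\le\nu_i^{b+1}+m_b$. So the conjugate partitions form an arbitrary cylindric partition of profile $(m_b)$. In the second case the numbers $-\nu_i^b$ give the same with the opposite orientation. By the fact above, $M_j$ and its submodule have the same graded dimension.
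\end{proof}

\subsection{Quasi-holes}

Let $I=\bZ$. Then $x_i=\tau^ix_+$ for $i\ll0$ and $x_i=\tau^ix_-$ for $i\gg0$, where $x_+\ge x_-$ and $x_+\neq x_-$. The skew diagram
\[
D=\{(b,t)\in\bZ^2:\ x_-^{-b}<t\le x_+^{-b}\}
\]
is invariant under $\gamma:(b,t)\mapsto(b+n,t-k)$, which lowers contents by $\kappa$. Let $q$ be its number of boxes per period.

A standard tableau on $D$ is an enumeration $T:\bZ\to D$ which increases along rows and columns and satisfies $T(r+q)=\gamma T(r)$ \cite{SV}. Let $S_D$ have these tableaux as an orthonormal basis. Formula \eqref{young}, applied periodically, defines operators $s_r=s_{r+q}$ when $q\ge2$. The shift $(\varpi T)(r)=T(r+1)$ satisfies $s_r\varpi=\varpi s_{r+1}$. So $S_D$ is a unitary representation of $\mathfrak S_q\ltimes\bZ^q$. The translations are
\[
Z_1=s_1\cdots s_{q-1}\varpi,\qquad Z_{r+1}=s_rZ_rs_r,\qquad Z_1\cdots Z_q=\varpi^q .
\]

\begin{definition}
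Put $z_r=(-1)^nZ_r$. Let $\bM_D=S_D\otimes_{\mathfrak S_q}(\bC^{n*})^{\otimes q}$, with
\[
J(\xi z^m)=\sum_{r=1}^qz_r^m\otimes\xi_r\quad(\xi\in\fsl_n),\qquad p_m=-\frac1\kappa\sum_{r=1}^qz_r^m .
\]
\end{definition}

\begin{theorem}\label{thm:hole}
If $I=\bZ$, then $M_j\cong\bM_D$.
\end{theorem}

\begin{proof}
\emph{Step 1: bases.} Given a configuration, define bi-infinite shapes by $\rho^a_b=x^a_{a+b}+a+b$. The conditions on a configuration become
\[
\rho^a\prec\rho^{a-1},\qquad\rho^{a-n}=\gamma\rho^a .
\]
The conditions at $i\to\pm\infty$ say that the strips $\rho^{a-1}/\rho^a$ fill up $D$. Adding a box of content $c$ to row $a$ of the configuration adds a box of content $\bar c=c+a+1$ to $\rho^a$.

Let $v_a=(-1)^a\varepsilon_a^*$ for $1\le a\le n$, where $\varepsilon_a^*$ is the standard basis of $\bC^{n*}$. As an $\mathfrak S_q$-module, $S_D$ is the sum of the $S_{\gamma\rho/\rho}$, over the shapes $\rho$ that a tableau can have at step $0$. By the Pieri rule, the vectors
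\[
\bar\Psi=\Phi_{\rho^n\rho^{n-1}}(v_n)\cdots\Phi_{\rho^1\rho^0}(v_1)
\]
form an orthogonal basis of $\bM_D$, and they all have the same norm. This identifies $M_j$ with $\bM_D$ as a vector space.

Define $v_a$ for all $a\in\bZ$ by letting $v_{a+n}$ in the $r$-th slot stand for $Z_rv_a$. Then $T\otimes v_{a+n}\otimes\mathbf v=\varpi T\otimes\mathbf v\otimes v_a$. So the product $\bar\Psi$ can be rotated cyclically, like \eqref{Psi}. Lemma \ref{lem:strip} applies to it after truncating the shapes to enough rows, and the coefficients do not depend on the truncation.

\emph{Step 2: Chevalley generators.} On $\bM_D$, the operator $e_a$ is the derivative of $v_a$ in the direction $v_{a+1}$. As in Proposition \ref{prop:matrix}(1), it adds a box to $\rho^a$. The coefficient is given by a residue of
\[
\frac{F_{\rho^{a-1}}(\bar u)F_{\rho^{a+1}}(\bar u+1)}{F_{\rho^a}(\bar u)F_{\rho^a}(\bar u+1)}
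=\prod_i\frac{u+1-x_{i-1}^{a-1}}{u-x_i^a}\cdot\frac{u-x_{i+1}^{a+1}}{u+1-x_i^a},\qquad\bar u=u+a+1 .
\]
The factors inside a string are $1$, and what remains is \eqref{psi}. So the two actions of $e_a$ agree, and so do their adjoints.

\emph{Step 3: the operator $p_1$.} The operator $\sum_rZ_r$ is the sum over $1\le a\le n$ of the derivatives of $v_a$ in the direction $v_{a+n}$. Consider a matrix element which adds boxes of contents $\bar c_b=c_b+b+1$ to the shapes $\rho^b$, and put $\bar w_b=w(\rho^b,\rho^{b-1};\bar c_b,\bar c_{b-1})$.

For the $a$-th term, rotate $\bar\Psi$ so that the factor with $v_a$ comes last. Split off a box by \eqref{split}, and move it to the front by \eqref{pass}. Then rotate it to the end, where its label becomes $v_a$, and absorb it by \eqref{merge}. By \eqref{abw} the coefficient is $(\bar c_{a-1}-\bar c_a)\prod_{b=1}^n\bar w_b$. The sum over $a$ is $-\kappa\prod_b\bar w_b$.

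The corresponding matrix element of $p_1$ on $M_j$ is $\prod_bw_b$, where $w_b$ belongs to the rows $b-1$ and $b$. Let $G_b(u)=\prod(u-x_i^b)$, taken over $|i|\le K$ and omitting the raised entry. By \eqref{w}, as $K\to\infty$,
\[
\frac{G_b(c_{b-1})G_{b-1}(c_b+1)}{G_{b-1}(c_{b-1})G_b(c_b+1)}\to w_b^2,\qquad
\frac{G_b(c_{b-1})G_{b-1}(c_b+1)}{G_b(c_b)G_{b-1}(c_{b-1}+1)}\to\bar w_b^2 .
\]
In the second limit we have moved the truncation by a bounded amount, which changes the ratio by a factor tending to $1$. The products over a period of the two left sides are equal. The sign of $\bar w_b$ is $\sgn(c_{b-1}-c_b-\frac12)$, which is opposite to that of $w_b$. Hence $\sum_rZ_r=-\kappa(-1)^np_1$, as required.

\emph{Step 4: the other $p_m$.} Let $C_rT=c_r(T)T$ on $S_D$. Then $C_2s_1=s_1C_1+1$, $C_r\varpi=\varpi C_{r+1}$, $C_{r+q}=C_r-\kappa$, and $C_1$ commutes with $s_2,\dots,s_{q-1}$. It follows that $[C_1,Z_r]=Z_r\,(1r)$ for $r>1$, where $(1r)$ is the transposition, and that $[C_1,\varpi^q]=-\kappa\varpi^q$. So for every Laurent polynomial $\phi$ in the $Z_r$,
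\[
[C_1,\phi]=-\kappa Z_1\frac{\partial\phi}{\partial Z_1}-\sum_{r>1}Z_r\frac{\phi-\phi^{(1r)}}{Z_1-Z_r}\,(1r),
\]
because both sides are derivations in $\phi$ and they agree on generators.

Let $\bar Q$ act on each $S_{\gamma\rho/\rho}$ by a scalar which increases by the content when a box is added to $\rho$. It commutes with $\mathfrak S_q$, and $[\bar Q,Z_1]=Z_1C_1$. The last display gives
\[
\Big[\Big[\bar Q,\sum Z_r\Big],\sum Z_r^m\Big]=-\kappa m\sum Z_r^{m+1}.
\]
That is, $[[\bar Q,p_1],p_m]=mp_{m+1}$ on $\bM_D$. The operators $\bar Q$ and $Q_j$ differ by a constant and a multiple of the number of boxes in row $0$, and neither affects this double commutator. By Lemma \ref{lem:localQ} the same recursion holds on $M_j$. So the operators $p_m$ agree for $m>0$ by induction, and for $m<0$ by taking adjoints.
\end{proof}

\begin{example}
For $q=1$ we get $\bC^{n*}[z^{\pm1}]$ with $p_m=-z^m/\kappa$. This is an antifundamental quasi-hole of charge $-1/(k+n)$ moving on a circle. Place $q$ of them at separate sites between the edges $\bL_x$ and $\bL^*_{\tau^Nx'}$. The choices for the strings between them are the saturated chains of length $q$ from $x$ down to $x'$ in $\cP$. By the level $k$ Pieri rule for fusion, these chains count the corresponding conformal blocks on the sphere.
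\end{example}

\begin{proof}[Proof of Theorem \ref{A}]
Bounded correlation functions force a bounded number of strings, by Proposition \ref{prop:lower}. Conversely, if this number is bounded, every subsequence has a further subsequence that splits. Along it the correlation functions converge by Theorem \ref{thm:factor}, so they are bounded. Part (2) is Theorem \ref{thm:factor}. Part (3) follows from Theorems \ref{thm:edge} and \ref{thm:hole} and the case of finite $I$. A single string starting at $x$ realizes $\Lambda(x)$.
\end{proof}

\subsection{Operators on the plane}

Suppose $\Psi_{\bx_N}\in\cH_N$, which means $x_N^0\ge1-N$ for the last particle, and suppose that $\bx_N$ splits. After passing to a subsequence, moving $u_\ell$ by a bounded amount, and decreasing $\Delta$, we have either $N+u_\ell\ge\Delta$ or $u_\ell=-N$. In the second case the last site is the origin. We then replace $M_\ell$ by the span $M_\ell^+$ of the configurations whose last particle has $x^0\ge1$.

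From now on $\Theta_N$ sends basis vectors to the normalized vectors $\Psi_\bx/\|\Psi_\bx\|_{\rm pl}$. Thus convergence refers to the physical inner product. Recall that $R_j=\sqrt{1+u_j/N}$, and put $0^0=1$.

\begin{theorem}\label{thm:plane}
Assume that the $R_j$ are bounded. Let $\xi\in\fsl_n$ and $p,q\ge0$, or let $\xi\in\gl_n$ and let exactly one of $p,q$ be zero. Then
\[
N^{-(p+q)/2}\,\sT_{p,q}(\xi)\to\sum_jR_j^{p+q}J^{(j)}(\xi z^{q-p})
\]
with error $O(1/\Delta)$. If $u_\ell=-N$ and $\dim M_\ell^+>1$, the error is $O(1/\Delta+N^{-1/2})$ instead.
\end{theorem}

\begin{proof}
The coefficients of $\sT_{0,m}(\xi)=J(\xi z^m)$ are polynomials of degree $m$ in $X$, so it adds exactly $m$ boxes to row $0$. Let their contents be $c_1,\dots,c_m$. By \eqref{norm}, a matrix element of $N^{-m/2}\sT_{0,m}(\xi)$ in $\cH_N$ is the matrix element of $J(\xi z^m)$ in $\cK_N$ multiplied by $\prod_r\sqrt{1+c_r/N}$. For a box at site $j$ the factor is $R_j+O(1/\Delta)$. The exception is a box at the origin, where it is $O(N^{-1/2})$, and there is no such box if $\dim M_\ell^+=1$. So the case $p=0$ follows from Theorem \ref{thm:factor}. The case $q=0$ follows by taking adjoints.

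For $\zeta\in\bC$ the entries of $X+\zeta Y$ commute with each other. Therefore
\[
\xi t^d\mapsto N^{-d/2}\sum_{p+q=d}\binom dp\zeta^p\,\sT_{p,q}(\xi)
\]
is a representation of $\fsl_n[t]$. So is $\xi t^d\mapsto\sum_jR_j^dJ^{(j)}\big(\xi(z+\zeta z^{-1})^d\big)$, because the affine cocycle vanishes on polynomials in $z+\zeta z^{-1}$. The first converges to the second for $d\le1$. These elements generate $\fsl_n[t]$, so convergence holds for all $d$. Taking $d+1$ values of $\zeta$ separates the terms.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Radial potentials}

For a basis vector of $\cH_N$ put $t_i=x_i^0+N-1=\mu_i^0+N-i\ge0$. For a function $\sV$, define
\[
H_\sV\Psi_\bx=N\sum_{i=1}^N\sV(t_i/N)\,\Psi_\bx .
\]
For polynomial $\sV$ this is the Casimir element which quantizes $N\Tr\sV(XY/N)$. For linear $\sV$ it is the Hamiltonian of \cite{DTT1}, up to normalization and an additive constant.

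We assume that $\sV\in C^3(\mathbb R)$, $\liminf_{r\to\infty}\sV(r)>0$, and $\sV(0)\ne0$. We assume that its positive zeros $r_1>\dots>r_\ell$ are simple, and that $\{r\ge0:\sV(r)\le0\}$ has length $\kappa/n$. The last condition says that the Fermi level has been subtracted. The droplet consists of $\lfloor\ell/2\rfloor$ annuli, and of a central disc if $\ell$ is odd.

Let $x_{\min}^a=1-N+k\lfloor a/n\rfloor$. This is the least particle allowed in $\cH_N$. A \emph{sector} is a tuple $(y_1,\dots,y_\ell)\in\cP^\ell$ such that
\[
y_{2i}=\tau^{N_i}y_{2i-1}\quad\big(1\le i\le\lceil\ell/2\rceil\big),\qquad N_i\ge1,\quad\sum_iN_i=N .
\]
Here $y_{\ell+1}=\tau x_{\min}$ if $\ell$ is odd. We think of a sector as a family of strings, of which the $i$-th has $N_i$ particles and starts at $y_{2i-1}$. Put
\[
\mathcal W_N=\bigoplus_{\text{sectors}}\ \bigotimes_{j\text{ odd}}\bL_{y_j}\otimes\bigotimes_{j\text{ even}}\bL^*_{y_j},
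\]
with the basis of configurations given by Theorem \ref{thm:edge}. On the $j$-th factor let $d_j\ge0$ be the degree, and put
\[
\cL_0^{(j)}=d_j+\frac{(\Lambda(y_j),\Lambda(y_j)+2\varrho)}{2\kappa}+\frac\kappa{2n}\theta_j^2,\qquad
\theta_j=\frac1\kappa\sum_{a=1}^n\Big(y_j^a+a+N-1-\frac\kappa2-Nr_j\Big),
\]
where $\varrho$ is the Weyl vector of $\fsl_n$. This is the Sugawara operator for the $\mathrm U(1)$ charge $\theta_j$. Let $\mathcal E=\sum_j|\sV'(r_j)|\cL_0^{(j)}$.

\begin{theorem}\label{thm:potential}
The minimum of $\mathcal E$ on $\mathcal W_N$ is bounded in $N$. There are constants $E_N$ such that the following hold for every $C>0$ and all large $N$.
\begin{enumerate}
\item Gluing maps the basis vectors $v\in\mathcal W_N$ with $\mathcal E(v)\le C$ injectively to basis vectors of $\cH_N$. The eigenvalue of $H_\sV$ on the image of $v$ is $E_N+\mathcal E(v)+O(1/N)$.
\item Every basis vector of $\cH_N$ with eigenvalue at most $E_N+C-1$ is obtained in this way.
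\item On these vectors Theorem \ref{thm:plane} holds with $R_j=\sqrt{r_j}$ and error $O(1/N)$.
\end{enumerate}
\end{theorem}

\begin{proof}
A string of $N_i$ particles has length $\kappa N_i/n+O(1)$. The droplet has total length $\kappa/n$, so there is a sector with all $\theta_j$ bounded. This proves the first assertion.

We may decrease $\sV$ on $[r_1+1,\infty)$ so that it stays positive and is constant near infinity. This is harmless, since all low-lying patterns will turn out to satisfy $t_1\le Nr_1+O(1)$. Put $W(t)=N\sV(t/N)$, so that $W''=O(N^{-1})$ and $W'''=O(N^{-2})$.

Since $x_{i+n}\le\tau^nx_i$, we have $t_i-t_{i+n}\ge\kappa$. For $0\le b<n$ define
\[
I_b=\bigcup_{i\equiv N-b\ (\mathrm{mod}\ n)}\big[t_i-\tfrac\kappa2,\,t_i+\tfrac\kappa2\big],\qquad D_b=\big\{t\ge b-\tfrac\kappa2:\ W(t)\le0\big\}.
\]
The intervals in $I_b$ do not overlap, and they lie in $[b-\frac\kappa2,\infty)$ because $t_{N-b}\ge b$. Let $\widetilde W=W-\frac{\kappa^2}{24}W''$. By Taylor's formula, the eigenvalue of $H_\sV$ is $\frac1\kappa\sum_b\int_{I_b}\widetilde W+O(1/N)$. With $E'_N=\frac1\kappa\sum_b\int_{D_b}\widetilde W$ this gives
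\begin{equation}\label{energy}
H_\sV-E_N'=\frac1\kappa\sum_b\int_{I_b\triangle D_b}\big(|W|+O(1/N)\big)\,dt+O(1/N).
\end{equation}

Suppose that the left side is bounded above. The sets $I_b\triangle D_b$ have measure $O(N)$, so the integrals of $|W|$ are bounded. Each $I_b$ is a union of unit intervals of a fixed lattice, and $|W(t)|\ge c\min(N,\min_j|t-Nr_j|)$ for $t\geq-\kappa$. Hence $I_b=D_b$ outside bounded neighbourhoods of the points $Nr_j$. Away from these points there are thus no particles outside the droplet, and $t_i-t_{i+n}=\kappa$ inside it.

If $\sV(0)<0$, we also get $t_{N-b}=b$ for $0\le b<n$. In this case append the particles $x_{N+i}=\tau^ix_{\min}$ for $i\ge1$. The result is a configuration, and $t_i-t_{i+n}=\kappa$ continues to hold across the origin.

The equality $t_i-t_{i+n}=\kappa$ means $x^n_{i+n}=x_i^0-n$. It forces equality in each of the inequalities $x^{a+1}_{i+a+1}\le x^a_{i+a}-1$ for $0\le a<n$. Varying $i$, we see that each component of the droplet is filled by one string, apart from boundedly many particles near its edges. For the disc we also get $x_N=x_{\min}$. Continuing each string through these boundedly many particles defines a unique sector. So the pattern is glued from a unique basis vector $v\in\mathcal W_N$, and the $d_j$ and $\theta_j$ are bounded. Conversely, any $v$ with bounded $\mathcal E(v)$ has bounded $d_j$ and $\theta_j$, and it glues to such a pattern for large $N$.

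It remains to evaluate \eqref{energy} on these patterns. The sets $I_b\triangle D_b$ now lie within a bounded distance of the points $Nr_j$, where $W(t)=\sV'(r_j)(t-Nr_j)+O(1/N)$. For the sector itself, the endpoints of the $n$ sets $I_b$ near $Nr_j$ are $y_j^a+a+N-1-\frac\kappa2$, for $1\le a\le n$. So the edge contributes $|\sV'(r_j)|$ times
\[
\frac1{2\kappa}\sum_{a=1}^n\Big(y_j^a+a+N-1-\frac\kappa2-Nr_j\Big)^2=\frac{|\Lambda(y_j)+\varrho|^2}{2\kappa}+\frac\kappa{2n}\theta_j^2 .
\]
Each box added to row $0$ at an outer edge, or removed from it at an inner edge, contributes a further $|\sV'(r_j)|+O(1/N)$. There are $d_j$ such boxes. This proves (1) and (2), with $E_N=E_N'+\frac{|\varrho|^2}{2\kappa}\sum_j|\sV'(r_j)|$.

For (3), take the sites $u_j=\lfloor Nr_j\rfloor-N$, together with the origin if $\ell$ is odd. Then $\Delta$ is of order $N$. The space $M^+$ at the origin is one-dimensional, since a string ending in $x_{\min}$ cannot be lowered. Only finitely many local configurations occur for a given $C$, so the estimates are uniform.
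\end{proof}

\begin{example}
For $\sV(r)=r-\kappa/n$ there is one edge and one sector, $y_1=\tau^{1-N}x_{\min}$. Its weight is $k\varpi_r$ with $r\equiv N$ modulo $n$, and $R_1^2=\kappa/n$. So $(n/\kappa N)^{m/2}\sT_{0,m}$ and $(n/\kappa N)^{m/2}\sT_{m,0}$ converge to the currents of $L_{k\varpi_r}\otimes\mathrm{Fock}$ with error $O(1/N)$. This is the case proved in \cite{HLYZ}.
\end{example}

\begin{example}\label{ex:CS}
Let $\sV(r)=(r-r_1)(r-r_2)$ with $r_2>0$ and $r_1-r_2=\kappa/n$. Then $NH_\sV$ is the higher-spin Calogero-Sutherland Hamiltonian $\Tr((XY)^2)$, up to a multiple of $\Tr(XY)$ and a constant. The limit is
\[
\mathcal W_N=\bigoplus_{y\in\cP}\bL_y\otimes\bL^*_{\tau^Ny},\qquad\mathcal E=\frac\kappa n\big(\cL_0^{(1)}+\cL_0^{(2)}\big).
\]
If $n$ divides $N$, then $\Lambda(\tau^Ny)=\Lambda(y)$, and this is the diagonal WZW spectrum. In general one side is twisted by the $N$-th power of the rotation of the affine Dynkin diagram.
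\end{example}

\subsection{Single edges and Virasoro generators}

Let $\cL^{(j)}_m$ be the Sugawara operators of the $j$-th edge, indexed so that $\cL_{-1}^{(j)}$ raises $d_j$. Fix $j$, and choose polynomials $\varphi$ and $\chi$ with $\varphi'(r_i)=\chi''(r_i)=\delta_{ij}$ and $\chi'(r_i)=0$ for all $i$.

\begin{proposition}\label{prop:vir}
On the states of Theorem \ref{thm:potential}, for $m\geq1$ and $\xi\in\gl_n$, we have
\begin{align*}
(Nr_j)^{-m/2}[H_\varphi,\sT_{0,m}(\xi)]&\to mJ^{(j)}(\xi z^m),\\
(Nr_j)^{-1/2}[NH_\chi,\Tr X]&\to C_Np_1^{(j)}+\begin{cases}\cL^{(j)}_{-1},&j\text{ odd},\\-\cL^{(j)}_1,&j\text{ even},\end{cases}
\end{align*}
with error $O(1/N)$. Here $C_N$ is a bounded constant depending on the sector.
\end{proposition}

The remaining currents and the other generator $\cL_{\pm1}^{(j)}$ are obtained by taking adjoints and commutators.

\begin{proof}
A box added to row $0$ at edge $i$ changes $H_\varphi$ by $\delta_{ij}+O(1/N)$. So the first line follows from Theorem \ref{thm:potential}(3). If the box has local content $c$, it changes $NH_\chi$ by $\delta_{ij}(c-\frac12+\lfloor Nr_j\rfloor-Nr_j)+O(1/N)$. So the second commutator converges to $K=[Q_j,p_1]$ plus a bounded multiple of $p_1$, acting on $M_j$.

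Let $j$ be odd. By Lemma \ref{lem:localQ}, $K-\cL_{-1}$ commutes with the $e_a$ and with the $p_l$ for $l>0$. It also commutes with the $h_a$. Since $M_j$ is a sum of finite dimensional modules for each triple $(e_a,h_a,f_a)$, it commutes with the $f_a$ too. By Schur's lemma it acts only on the factor $\bC[p_1,p_2,\dots]$. There it commutes with multiplications and has degree one, so it is a multiple of $p_1$. For $j$ even, apply the same argument to the adjoint of $K+\cL_1$.
\end{proof}

\appendix

\section{Identities}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:strip}]
The contents in a horizontal strip are distinct, and two of them differ by $1$ only for neighbours in a row. For an ordering $T$ of its $d$ boxes put
\[
P(T)=\frac1{d!}\prod_{r<r'}\Big(1+\frac1{c_{r'}-c_r}\Big).
\]
This is positive if $T$ is standard and zero otherwise. The antisymmetrization of $\prod_{r<r'}(c_{r'}-c_r+1)$ is $d!$ times the Vandermonde determinant, so $\sum_TP(T)=1$. By \eqref{young} the vector $\sum_T\sqrt{P(T)}\,T$ is invariant. Hence it equals $\eta_{\lambda/\mu}$.

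Separating the first box, or the last box, gives
\[
\eta_{\lambda/\mu}=\frac1{\sqrt d}\sum_{\mu'}\alpha\;\eta_{\mu'/\mu}\,\eta_{\lambda/\mu'},\qquad
\langle\eta_{\lambda'/\mu},\,\eta_{\lambda/\mu}\,\eta_{\lambda'/\lambda}\rangle=\frac\beta{\sqrt{d+1}},
\]
where
\[
\alpha^2=\prod_{\square\in\lambda/\mu'}\Big(1+\frac1{c(\square)-c}\Big)=\frac{F_\lambda(c)}{F_{\mu'}(c)},\qquad
\beta^2=\prod_{\square\in\lambda/\mu}\Big(1+\frac1{c'-c(\square)}\Big)=\frac{F_\mu(c'+1)}{F_\lambda(c'+1)} .
\]
The first formula gives \eqref{split}. The second gives \eqref{merge}, because tensoring with $v^{\otimes(d+1)}$ retains only the invariant component.

Now differentiate \eqref{merge} in the direction $v'$, and use \eqref{split} and \eqref{merge}. This gives \eqref{pass} with
\[
w=\beta(\mu,\lambda;c')\,\alpha(\mu,\lambda';c)-\alpha(\mu,\lambda;c)\,\beta(\mu',\lambda;c').
\]
Let $R$ be the expression under the root in \eqref{w}. The first term equals $|c'-c+1|\sqrt R$, and the second equals $|c'-c|\sqrt R$. This remains true when a term is absent: for $\mu'\prec\lambda'$, the first is absent only if $c'=c-1$, and the second only if $c'=c$. Both \eqref{w} and \eqref{abw} follow.
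\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:iota}]
For partitions, the maps $\iota_T$ come from the Schur-Weyl decomposition $V^{\otimes d}=\bigoplus_\lambda V_\lambda\otimes S_\lambda$, since Young's bases are compatible with restriction.

Choose any unitary identifications $V_{\mu+(1^N)}=V_\mu\otimes\det$. Transporting the maps $\iota$ through them gives a second system satisfying \eqref{young}. It differs from the first by a phase for each addition of one box. When two boxes can be added in either order, the off-diagonal entry in \eqref{young} is positive in both systems, so the two products of phases agree. Any two standard tableaux of a partition are connected by such exchanges. Hence the product of the phases along a tableau depends only on its shape, and it can be absorbed in the identifications. Finally, extend to all shapes by tensoring with powers of $\det^{-1}$.
\end{proof}

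\end{document}
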